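\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\newcommand{\Ex}{\mathop{\bf E}}
\renewcommand{\Pr}{\mathop{\bf Pr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\epsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\PO}{\mathbf{PO}}
\newcommand{\one}{\mathbf 1}

\title{The Optimal Tail Exponent\\ for the Smoothed Number of Pareto Optima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take any set of solutions in $\{0,1\}^n$, one arbitrary objective, and $d$ linear objectives whose coefficients are independent with densities at most $\phi$. Moitra and O'Donnell bounded the expected number of Pareto optima by $O(n^{2d}\phi^{d(d+1)/2})$. We strengthen this to a tail bound with the best possible exponent. As $\Lambda\to\infty$, the probability of having $\Lambda(n^2\phi)^d$ or more Pareto optima is at most
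\[
\Lambda^{-(\gamma_d-o(1))\log_2\Lambda},\qquad \gamma_d=\frac{2d-1}{2d^2}.
\]
The error term is uniform in $n$, and for unimodal densities it is also uniform in $\phi$. For no $d$ can $\gamma_d$ be increased.

The proof rests on a tradeoff. When there are too many Pareto optima, some column of coefficients must fall into a set determined by the other columns. If this set is small, that is unlikely. If it is large, additive combinatorics yields many independent near-ties among the other columns, which is unlikely too.
\end{abstract}

\section{Introduction}

We study the upper tail of the number of Pareto optima in the smoothed analysis of binary optimization problems with several objectives.

\subsection{Pareto optima and smoothed analysis}

A solution is \emph{Pareto optimal} if no other solution is at least as good in every objective. Many exact algorithms list all such solutions, the Nemhauser--Ullmann algorithm for Knapsack~\cite{NU69} being the standard example. In the worst case the list is exponentially long. Smoothed analysis~\cite{ST04} asks how long it is once the input has been slightly randomized.

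In the model of Beier and V\"ocking~\cite{BV04}, an adversary chooses the solutions and one objective freely. For each coefficient of the other $d$ objectives, it may only choose a probability density bounded by $\phi$. The survey~\cite{Rog20} gives further background.

\subsection{Previous work}

For $d=1$ the expected number of Pareto optima is $O(n^2\phi)$~\cite{BRV07}, and the dependence on $n$ is tight~\cite{BV04}. R\"oglin and Teng~\cite{RT09} gave polynomial bounds on all moments for every fixed $d$. Moitra and O'Donnell~\cite{MO12} lowered the bound on the expectation to $2(4\phi d)^{d(d+1)/2}n^{2d}$ and asked about higher moments. Brunsch, Goyal, Rademacher and R\"oglin~\cite{BGRR14} proved a lower bound of order $n^{d-1.5}\phi^d$ on the expectation.

The work closest to ours is that of Brunsch and R\"oglin~\cite{BR15}. For unimodal densities and constant $p$ they bounded the $p$'th moment by $O((n^{2d}\phi^d)^p)$. For general densities their bound has a power of $\phi$ that is quadratic in $d$. Their estimates give quasipolynomial tail decay, with an unoptimized constant in the exponent. They also studied \emph{zero-preserving} perturbations, in which some coefficients may be fixed to $0$.

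\subsection{Our contribution}

We identify the optimal constant in the exponent for every $d$: it is $\gamma_d=(2d-1)/(2d^2)$. This also determines the rate at which the moments grow with their order.

Arguments that examine one coefficient at a time lead to the constant $1/(2d)$. We include a short argument of this kind. It applies to zero-preserving perturbations as well, and for them $1/(2d)$ is optimal. For $d\ge2$, then, the two models have different tails, and reaching $\gamma_d$ requires using the fact that every variable is perturbed in every linear objective. That is the main work of the paper.

\section{Our result and approach}

\subsection{Problem definitions}

Fix a set $\cS\subseteq\{0,1\}^n$ of \emph{solutions}. Let $V\in[-1,1]^{d\times n}$ have independent entries with densities at most $\phi$, so that $\phi\ge1/2$. Superscripts denote rows or coordinates, and $V_j$ is the $j$'th column. The first $d$ objectives of $x$ form the vector $Vx$. The last objective is arbitrary and takes distinct values. All objectives are maximized.

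We write $y\prec x$, and call $y$ \emph{earlier} than $x$, if $y$ has the larger last objective. A solution $x$ is Pareto optimal if no $y\prec x$ has $Vy\ge Vx$ in every coordinate. Let $\PO$ be the set of Pareto optima. Logarithms are to base $2$, and $\one$ is the all-ones vector in $\R^d$.

For $\cT\subseteq\cS$, $J\subseteq[n]$ and $a\in\{0,1\}^J$, the \emph{restriction} $\cT[J,a]$ consists of the solutions in $\cT$ that equal $a$ on $J$. A Pareto optimum of $\cT$ remains one in the restriction that contains it. The Pareto optima of $\cT[J,a]$ do not depend on the columns in $J$.

A density is \emph{unimodal} if it is nondecreasing up to some point and nonincreasing after it. Put $\chi=1$ if all the densities are unimodal, and $\chi=2\phi$ otherwise.

\subsection{Our result}

\begin{named}{Main Theorem}
Let $\gamma_d=(2d-1)/(2d^2)$. For every $d\ge1$ and $\eps>0$ there is $C=C(d,\eps)$ such that, for all $n$, all $\phi$ and all $\Lambda\ge(2\chi)^C$,
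\[
\Pr\bigl[\,|\PO|\ge\Lambda\,(n^2\phi)^d\,\bigr]\le\Lambda^{-(\gamma_d-\eps)\log\Lambda}.
\]
For every $d$, the statement becomes false if $\gamma_d$ is replaced by a larger constant, even when all coefficients are uniform on $[-1,1]$.
\end{named}

Summing over dyadic values of $\Lambda$ gives, for all real $p\ge1$,
\[
\bigl(\Ex|\PO|^p\bigr)^{1/p}\le(2\chi)^{C'}\,2^{(1+\eps)pd^2/(4d-2)}\,(n^2\phi)^d,\qquad C'=C'(d,\eps).
\]
The instance of Section~\ref{sec:lower} with $n\approx p/(2\gamma_d)$ shows that the rate $d^2/(4d-2)$ is optimal as well.

For densities that are not unimodal, the Main Theorem needs $\Lambda$ to exceed a power of $\phi$. The following auxiliary bound has no such restriction, but a weaker exponent.

\begin{named}{Moment Lemma}
For every integer $p\ge1$, $\Ex|\PO|^p\le(8n^2\phi)^{dp}\,2^{dp(p-1)/2}$. Consequently $\Pr[|\PO|\ge\Lambda(8n^2\phi)^d]\le\Lambda^{-(\log\Lambda)/(2d)}$ for every $\Lambda\ge1$.
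\end{named}

\subsection{Our approach}

\paragraph{Where the constant comes from.}
Say that an event of probability $2^{-c}$ \emph{costs} $c$ bits. Here is a cheap way to obtain about $2^{dT}$ Pareto optima. Let $(d-1)T$ columns lie within $2^{-T}$ of a hyperplane, so that their subset sums form a flat layer. Let $T$ more columns lie at distances about $2^{-T},\dots,1/2$ from the hyperplane. These stack up $2^T$ copies of the layer. The cost is about $(d-1)T^2+T^2/2=\gamma_d(dT)^2$.

\paragraph{The tradeoff.}
To see why nothing is cheaper, round all coefficients to $\kappa$ bits. If there are many more than $2^{d\kappa}$ optima, they collide. The collisions confine some column to a set $B$ determined by the other columns. If $|B|=2^\beta$, this costs $d\kappa-\beta$ bits, and $\beta$ is at most about $(d-1)\kappa$. Fixing the corresponding variable loses at most half of the optima, so we can repeat.

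The new step is to show that a large $B$ has a price of its own: it forces about $\beta$ linearly independent near-ties among the remaining columns. Lowering the precision by one bit lets us remove $d$ columns and also charge one bit to each near-tie. The total is
\[
d(d\kappa-\beta)+\beta\ \ge\ (2d-1)\kappa ,
\]
whatever $\beta$ may be. Summing over $\kappa\le T$ gives $(d-\frac12)T^2$. The difficulty is to specify the near-ties with so few bits that a union bound over them is affordable.

\paragraph{Sources of the ideas.}
Conditioning on all but a few coefficients and summing over short ``testimonies'' goes back to~\cite{BRV07,MO12}. The use of restrictions to bound moments is from~\cite{BR15}, and our minimal hitting sets resemble the encoding of Park and Pham~\cite{PP24}. Our Isolation Lemma is a multidimensional relative of the one in~\cite{MVV87}, proved by a count in the spirit of the tropical B\'ezout theorem. The last step of the Rank Lemma adapts a parity argument from~\cite{PZ21,GMT23}. The only result we use without proof is the asymmetric Balog--Szemer\'edi--Gowers theorem~\cite{TV06}, stated in Section~\ref{sec:rank}.

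\section{Outline of the proof}

Fix $d$ and $0<\eps<1/10$. Let $S\ge C\log(2\chi)$ be a real number, where $C$ is large in terms of $d$ and $\eps$. In particular $S$ is large. Put
\[
m=\lfloor 2S/\eps\rfloor,\qquad \tau=2m+2,\qquad \delta=2^{-\eps S}/(n\phi).
\]
Constants in $O(\cdot)$ may depend on $d$ and $\eps$. Constants in $O_d(\cdot)$ depend only on $d$.

\subsection{Lattice instances}

Let $0\le\kappa\le S/d$ be an integer and let $R=2^\kappa$. A \emph{lattice instance of precision $\kappa$} consists of
\begin{itemize}\itemsep0pt
\item an index set $I$ with $|I|\le m$;
\item a set $\cT\subseteq\{0,1\}^I$, totally ordered by $\prec$;
\item offsets $g(x)\in\Z^d$ with $\|g(x)\|_\infty\le(m+1)R$, one for each $x\in\cT$.
\end{itemize}
Let $U$ be uniform on $\{-R,\dots,R-1\}^{d\times I}$. The \emph{position} of $x$ is $f(x)=Ux+g(x)$. There are at most $(4m+3)^dR^d$ possible positions. We call $x$ \emph{exposed} if no $y\prec x$ has $f(y)\ge f(x)+\tau\one$. Define
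\[
P(s,\kappa)=\max\,\Pr[\text{at least $2^s$ solutions are exposed}],
\]
where the maximum is over lattice instances of precision $\kappa$.

Two operations keep exposed solutions exposed. The first is \emph{restriction}. We regard $\cT[J,a]$ as a lattice instance on $I\setminus J$ with the same offsets. This translates all of its positions by a common vector.

The second is \emph{rounding}. Suppose that real positions $\tilde f(x)=Wx+\tilde g(x)$ are replaced by $f(x)=\lfloor W\rfloor x+\lfloor\tilde g(x)\rfloor$, with floors taken entrywise. Every coordinate of $\tilde f-f$ lies in $[0,m+1)$, so
\begin{equation}\label{eq:round}
f(y)\ge f(x)+\tau\one\quad\Longrightarrow\quad\tilde f(y)\ge\tilde f(x)+(\tau/2)\one .
\end{equation}
Thus Pareto optima for $\tilde f$ are exposed for $f$. Moreover, if $1\le u\le\kappa$, then replacing $U$ and $g$ by $\lfloor U/2^u\rfloor$ and $\lfloor g/2^u\rfloor$ gives a lattice instance of precision $\kappa-u$. By~\eqref{eq:round}, exposed solutions remain exposed in it.

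\subsection{The two main lemmas}

The first lemma reduces the original problem to lattice instances. Call $x\in\PO$ \emph{crowded} if at least $2^S$ earlier Pareto optima $y$ satisfy $\|Vy-Vx\|_\infty\le\delta$.

\begin{named}{Crowding Lemma}
For every integer $0\le\kappa\le S/d$, the expected number of crowded optima is at most $(8n^2\phi)^d\bigl(P(S,\kappa)+2^{-S^2}\bigr)$.
\end{named}

The second lemma is the precise form of the tradeoff.

\begin{named}{Block Lemma}
Suppose $\eps S\le\kappa\le S/d$ and $s\ge d\kappa+2\eps S$. Then there is an integer $1\le u\le\eps S$ such that
\[
P(s,\kappa)\le2^{-(2d-1)\kappa u+3\eps Su}\,P(s-du,\kappa-u).
\]
\end{named}

\subsection{Proof of the Main Theorem}

Let $\kappa_0=\lfloor(1-2\eps)S/d\rfloor$. Starting from $(S,\kappa_0)$, apply the Block Lemma until the precision falls below $\eps S$. We may do so because $s-d\kappa$ never changes. The values of $u$ sum to at most $S$, and $2\kappa u\ge\kappa^2-(\kappa-u)^2$. Hence
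\begin{equation}\label{eq:lattice}
P(S,\kappa_0)\le2^{-(d-1/2)(\kappa_0^2-\eps^2S^2)+3\eps S^2}\le2^{-(\gamma_d-O_d(\eps))S^2}.
\end{equation}

Each linear objective ranges over an interval of length at most $n$. So the vectors $Vx$ can be covered by $(n/\delta+1)^d\le(2^{1+\eps S}n^2\phi)^d$ cubes of side $\delta$. Each cube contains at most $2^{S+1}$ optima that are not crowded.

Given $\Lambda$, define $S$ by $\log\Lambda=(1+2d\eps)S$. For large $S$, the event $|\PO|\ge\Lambda(n^2\phi)^d$ then forces at least $(8n^2\phi)^d$ crowded optima. By Markov's inequality, the Crowding Lemma and~\eqref{eq:lattice}, its probability is at most
\[
P(S,\kappa_0)+2^{-S^2}\le2^{-(\gamma_d-O_d(\eps))\log^2\Lambda}.
\]
Rescaling $\eps$ and $C$ gives the upper bound in the Main Theorem. Optimality is proved in Section~\ref{sec:lower}.

\section{The Isolation Lemma}

Both main lemmas use the fact that independent near-ties are rare. Let $|I|\le m+1$, and let $\mathcal F$ be a finite set of pairs $(w,c)\in\{-1,0,1\}^I\times\R^d$. The \emph{height} of $(w,c)$ under a matrix $U$ is the smallest coordinate of $Uw+c$. Call $U$ \emph{$\rho$-tight} for $\mathcal F$ if
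\begin{itemize}\itemsep0pt
\item every pair has height at most $\tau$, and
\item some $\rho$ pairs with linearly independent vectors $w$ have height at least $-\tau$.
\end{itemize}

\begin{named}{Isolation Lemma}
Fix $\mathcal F$ and a matrix $U_0$. Let $\xi$ be an integer row vector, each entry of which ranges over a given interval of $\ell$ integers. At most $S^{4|I|}\ell^{|I|-\rho}$ choices of $\xi$ make $U_0+\one\xi$ $\rho$-tight.
\end{named}

\begin{proof}
We may assume $1\le\rho\le|I|$. For each tight $\xi$ choose witnesses $w_1,\dots,w_\rho$, and classify $\xi$ by their sum. There are at most $(2\rho+1)^{|I|}$ classes.

Fix $\xi$, and let $\xi'$ be in the same class, with witnesses $w'_l$. Passing from $\xi$ to $\xi'$ changes the height of $(w,c)$ by exactly $(\xi'-\xi)w$. Therefore $(\xi'-\xi)w_l\le2\tau$ and $(\xi'-\xi)w'_l\ge-2\tau$ for all $l$. Since $\sum w_l=\sum w'_l$, each integer $(\xi'-\xi)w_l$ lies in $[-4\rho\tau,2\tau]$.

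These $\rho$ integers, together with a suitable fixed set of $|I|-\rho$ entries of $\xi'$, determine $\xi'$. So the class has at most $(7\rho\tau)^\rho\ell^{|I|-\rho}$ members. Finally, $(2\rho+1)\cdot7\rho\tau\le S^4$.
\end{proof}

\section{The Crowding Lemma}

Call $y$ a \emph{rival} of $x$ if $y\prec x$ and $Vy\ge Vx-(m+1)\delta\one$. The \emph{rank} of $x$ is the dimension of the span of the differences $y-x$, over all rivals $y$. A set $J\subseteq[n]$ is a \emph{pivot set} for $x$ if some $|J|$ of these differences are linearly independent when restricted to $J$. There are pivot sets of every size up to the rank. If the size of a pivot set $J$ equals the rank, then distinct rivals differ on $J$.

Fix a set $J$ of size $\rho$, where $1\le\rho\le m+1$, and a pattern $a\in\{0,1\}^J$. Fix also the columns outside $J$ and a Pareto optimum $x$ of $\cS[J,a]$. Only the submatrix $V_J$ remains random. Divide its range into \emph{cells} of side $\delta$, indexed by the integer matrix $\lfloor V_J/\delta\rfloor$.

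\paragraph{Weights.}
Each density lies below a unimodal function $F\le\phi$ of integral at most $\chi$. Take $F$ to be the density itself if $\chi=1$ and all densities are unimodal, and $\phi$ times the indicator of $[-1,1]$ otherwise. For $u\in\Z$, let $\mu(u)$ be $\delta$ times the supremum of $F$ on $[u\delta,(u+1)\delta)$. Then $\mu$ is unimodal, $\mu\le\phi\delta$, and $\sum_u\mu(u)\le\chi+3\phi\delta\le2\chi$.

The \emph{weight} of a cell is the product of the values of $\mu$ belonging to its $d\rho$ entries. On that cell, the density of $V_J$ is at most the weight divided by $\delta^{d\rho}$.

Consider one column, with functions $\mu_1,\dots,\mu_d$. We claim that, summing over the diagonal lines $L=u+\Z\one$ of $\Z^d$,
\begin{equation}\label{eq:lines}
\sum_L\ \max_{u\in L}\ \prod_{i=1}^d\mu_i(u^i)\le d\phi\delta(2\chi)^{d-1}.
\end{equation}
Indeed, each $\mu_i$ is a nonnegative combination of indicators of intervals, with coefficients summing to at most $\phi\delta$. The left side is sublinear in each $\mu_i$. For indicators of intervals of lengths $\ell_1,\dots,\ell_d$, it counts the lines meeting a box, so it is at most $\sum_i\prod_{i'\ne i}\ell_{i'}$. Combining these bounds gives~\eqref{eq:lines}.

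\paragraph{Live cells.}
Call a cell \emph{live} if it contains a matrix for which $x\in\PO$ and $J$ is a pivot set for $x$. To each $y\prec x$ associate the pair
\[
\Bigl((y-x)^J,\ \ \delta^{-1}\textstyle\sum_{j\notin J}V_j(y^j-x^j)\Bigr).
\]
Under the index of a cell, its height is within $m+1$ of $\min_iV^i(y-x)/\delta$, for any $V$ in that cell. So the index of a live cell is $\rho$-tight for these pairs.

Once the diagonal line containing each column of the index is fixed, the Isolation Lemma with $|I|=\rho$ leaves at most $S^{4\rho}$ live cells. By~\eqref{eq:lines}, the live cells have total weight at most
\begin{equation}\label{eq:live}
\bigl(S^4d\phi\delta(2\chi)^{d-1}\bigr)^\rho .
\end{equation}

\paragraph{Inside a cell.}
Suppose $\rho\le m$. Consider a live cell containing a matrix $V^*$ for which $x$ has rank exactly $\rho$ and pivot set $J$. Let
\[
\cT=\{y\prec x:\ \|V^*(y-x)\|_\infty\le(m+1)\delta\}.
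\]
Its members are rivals under $V^*$, so restricting to $J$ identifies $\cT$ with a subset of $\{0,1\}^J$. For any $V$ in the cell, every $y\prec x$ with $\|V(y-x)\|_\infty\le\delta$ belongs to $\cT$. With $R=2^\kappa$, write
\[
\frac R\delta\,(Vy-V^*x)=\frac R\delta\,(V-V^*)_J\;y^J+\frac R\delta\,V^*(y-x).
\]
The matrix in the first term has entries in $(-R,R)$. The second term is a fixed offset of norm at most $(m+1)R$. Rounding therefore gives a lattice instance of precision $\kappa$.

If $x$ is crowded, then by~\eqref{eq:round} this instance has at least $2^S$ exposed solutions. Hence the probability that $V_J$ lies in this cell and $x$ is crowded is at most $2^{d\rho}P(S,\kappa)$ times the weight of the cell.

\paragraph{Summing up.}
There are at most $(2n)^\rho$ choices of $(J,a)$. For each, the expected number of choices of $x$ is at most $(8n^2\phi)^d$, by the Moment Lemma with $p=1$. Since $n\phi\delta=2^{-\eps S}$ and $S\ge C\log(2\chi)$,
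\[
2n\cdot2^d\cdot S^4d\phi\delta(2\chi)^{d-1}\le2^{-\eps S/2}.
\]
A crowded optimum has rank at least $1$. By~\eqref{eq:live}, the expected number of crowded optima of rank at most $m$ is at most
\[
(8n^2\phi)^dP(S,\kappa)\sum_{\rho\ge1}2^{-\eps S\rho/2}\le(8n^2\phi)^dP(S,\kappa).
\]
An optimum of larger rank has a pivot set of size $m+1$. By~\eqref{eq:live} again, the expected number of these is at most $(8n^2\phi)^d\,2^{-\eps S(m+1)/2}\le(8n^2\phi)^d\,2^{-S^2}$. This proves the Crowding Lemma. \qed

\section{Splits}

We now work with lattice instances of precision $\kappa$, and write $R=2^\kappa$ and $K=8m^2$.

A \emph{split} $(\cT,j,a,t)$ consists of a lattice instance $\cT$, one of its indices $j$, a bit $a$, and a number $t\in\{1,2,4,\dots,2^{m-1}\}$. Its \emph{first side} is the restriction $x^j=a$, and its \emph{second side} is the restriction $x^j=1-a$. Positions and exposure within a side refer to that restricted instance, so they do not involve $U_j$.

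Let $Z$ be the set of positions holding at least $t$ exposed solutions of the first side. For $z\in Z$, let $r(z)$ be the earliest solution of the first side at position $z$. In the same way, define $Z'$ for the second side, and let $w(z')$ be its earliest solution at $z'\in Z'$. The map $w$ is injective, and $|Z|\le2^m$.

For $z\in Z$ and $b\in\{-R,\dots,R\}^d$, call $(z,b)$ a \emph{contact} if
\begin{itemize}\itemsep0pt
\item $z+b\in Z'$ and $w(z+b)\prec r(z)$, and
\item no solution $y\prec r(z)$ of the second side has position at least $z+b+\tau\one$.
\end{itemize}
Let $B$ be the set of vectors $b$ that belong to at least $\max(1,|Z|/K,|Z'|/K)$ contacts. The set $B$ depends only on the columns indexing the two sides.

\begin{named}{Split Lemma}
\emph{(i)} Every split has $|B|\le K\tau d(2R+1)^{d-1}$.

\emph{(ii)} Suppose that under $U$ a lattice instance has at least $2^s$ exposed solutions, where $2^s\ge2(4m+3)^dR^d$. Then some restriction $\cT$ of it has a split $(\cT,j,a,t)$ with $(2a-1)U_j\in B$, one side of which has at least $2^{s-1}$ exposed solutions.
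\end{named}

\begin{proof}
(i) If $(z,b)$ and $(z,b+c\one)$ are both contacts, then $c<\tau$. Otherwise $w(z+b+c\one)$ would violate the second condition for $(z,b)$. At most $d(2R+1)^{d-1}$ diagonal lines meet $\{-R,\dots,R\}^d$. So there are at most $|Z|\tau d(2R+1)^{d-1}$ contacts, and each $b\in B$ accounts for at least $|Z|/K$ of them.

(ii) Among the restrictions with at least $2^s$ exposed solutions, let $\cT$ have the fewest indices. For any split of $\cT$, each side then has fewer than $2^s$ exposed solutions, so $|Z|,|Z'|\le2^s/t$. One side has at least $2^{s-1}$.

Let $E_e$ be the set of exposed solutions of $\cT$ at position $e$. Let $\nu_j(e)$ be the number of them that take the minority value at index $j$. All members of $E_e$, with at most one exception, differ from the vector of majority values. So $\sum_j\nu_j(e)\ge|E_e|-1$. Summing over $e$, we find an index $j$ with $\sum_e\nu_j(e)\ge2^s/(2m)$. Grouping the terms dyadically, we find $t$ such that at least $2^s/(4m^2t)$ positions have $\nu_j(e)\ge t$.

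At each such position, compare the earliest solution having $x^j=0$ with the earliest having $x^j=1$. Both are exposed in $\cT$, since each shares its position with an exposed solution that is no earlier. Choose $a$ so that, for at least half of these positions, the one with $x^j=a$ is the later.

For each position $e$ in this half, put $z=e-aU_j$ and $b=(2a-1)U_j$. Then $z\in Z$, and $z+b=e-(1-a)U_j\in Z'$. The choice of $a$ gives $w(z+b)\prec r(z)$. The second contact condition holds because $r(z)$ is exposed in $\cT$. Thus $b$ belongs to at least $2^s/(Kt)$ contacts, and so $b\in B$.
\end{proof}

\section{The Rank Lemma}\label{sec:rank}

Fix a positive integer $k$, to be chosen later in terms of $d$ and $\eps$. A \emph{grid} is a tuple $z_1,\dots,z_k\in Z$, $b_1,\dots,b_k\in B$ such that all $k^2$ pairs $(z_i,b_l)$ are contacts. Its \emph{vectors} are the $k^2$ solutions $w(z_i+b_l)$, counted with multiplicity. A grid is useful because it supplies $k^2$ near-ties while only $2k$ points need to be specified.

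\begin{named}{Rank Lemma}
If $S$ is large in terms of $d$, $\eps$ and $k$, then every split with $B\ne\emptyset$ has a family of grids whose vectors are linearly independent and number at least $\log|B|+1-\eps S$.
\end{named}

A \emph{$Q$-approximate group} in an abelian group is a finite symmetric set $H\ni0$ such that $H+H$ is covered by at most $Q$ translates of $H$. Its $h$-fold sumset has size at most $Q^{h-1}|H|$. We use the following part of \cite[Theorem~2.35]{TV06}.

\begin{named}{Asymmetric Balog--Szemer\'edi--Gowers Theorem}
For every $\eta>0$ there is a constant $c$ with the following property. Let $X,Y$ be finite nonempty subsets of an abelian group with $|X|\le M|Y|$, where $M\ge10$. Suppose that $x+y=x'+y'$ has at least $2\zeta|X||Y|^2$ solutions with $x,x'\in X$ and $y,y'\in Y$, where $0<\zeta\le1$. Put $Q=c\,\zeta^{-c}M^\eta$. Then there is a $Q$-approximate group $H$ with $|H|\le Q|X|$, some translate of which contains at least $|Y|/Q$ elements of $Y$.
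\end{named}

\begin{proof}[Proof of the Rank Lemma]
Let $h=\lceil8/\eps^2\rceil$, so that $m/h\le\eps S/4$, and fix a prime $q>2^h$. Let $I$ be the index set of the two sides. Take a maximal family of grids whose vectors are linearly independent over $\F_q$. They are then independent over $\R$ as well. Let $L\subseteq\F_q^I$ be their span, let $\rho=\dim L$, and let $\bar w$ be $w$ reduced modulo $L$. We must show that $\rho\ge\log|B|+1-\eps S$.

\emph{Step 1: $\bar w$ is often additive.}
Choose $z_1,\dots,z_k\in Z$ and $b_1,\dots,b_k\in B$ uniformly and independently. Contacts have density at least $1/K$ in $Z\times B$. By two applications of Jensen's inequality, we obtain a grid with probability at least $K^{-k^2}$.

By maximality, every grid satisfies a nontrivial relation $\sum c_{il}\bar w(z_i+b_l)=0$ over $\F_q$. So for one fixed nonzero $(c_{il})$, we obtain a grid satisfying that relation with probability at least $\theta=(qK)^{-k^2}$. After relabelling, $c_{11}\ne0$. Fix all the variables other than $z_1$ and $b_1$ so that the conditional probability is still at least $\theta$.

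Every term of the relation other than the $(1,1)$ term involves at most one of $z_1,b_1$. Hence there are maps $\psi\colon Z\to\F_q^I/L$ and $\omega\colon B\to\F_q^I/L$ such that a fraction at least $\theta$ of the pairs in $Z\times B$ satisfy
\begin{equation}\label{eq:add}
z+b\in Z',\qquad\bar w(z+b)=\psi(z)+\omega(b).
\end{equation}
Let $B_1$ consist of those $b$ that satisfy~\eqref{eq:add} with at least $\theta|Z|/2$ values of $z$. Then $|B_1|\ge\theta|B|/2$.

\emph{Step 2: an approximate group.}
In $\Z^d\times(\F_q^I/L)$, let $X$, $Y$ and $X'$ be the graphs of $\psi$ on $Z$, of $\omega$ on $B_1$, and of $\bar w$ on $Z'$. At least $\theta|X||Y|/2$ pairs in $X\times Y$ have their sum in $X'$. Also $|X'|\le K|X|$, because any $b\in B$ belongs to at least $|Z'|/K$ and at most $|Z|$ contacts. By Cauchy--Schwarz, $x+y=x'+y'$ has at least $\theta^2|X||Y|^2/(4K)$ solutions.

Apply the theorem with $M=2^m$, $\zeta=\theta^2/(8K)$ and $\eta=\eps^2/2^{h+4}$. It gives $H$ and $Q$ with
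\[
|H|\le Q\,2^m,\qquad \log Q\le\eta m+O(\log S).
\]
In this proof, constants in $O(\cdot)$ may also depend on $k$.

Consider the elements $b\in B_1$ for which $(b,\omega(b))$ lies in the translate of $H$ given by the theorem. By averaging, a single $z$ satisfies~\eqref{eq:add} with a fraction at least $\theta/2$ of them. Let $\bar H$ be the projection of $H$ to $\F_q^I/L$. As $w$ is injective, we obtain a set $W\subseteq\{0,1\}^I$ with $|W|\ge\theta^2|B|/(4Q)$ whose image modulo $L$ lies in one translate of $\bar H$.

\emph{Step 3: binary vectors have large sumsets.}
Choose $\rho$ coordinates onto which $L$ projects injectively. Let $W'\subseteq W$ be a subset of size at least $2^{-\rho}|W|$ whose members agree on these coordinates. The $|W'|^h$ sums
\[
w_0+2w_1+\dots+2^{h-1}w_{h-1},\qquad w_i\in W',
\]
are distinct integer vectors with entries in $[0,q)$. They agree on the chosen coordinates, so they remain distinct modulo $L$. Their images lie in one translate of the $(2^h-1)$-fold sumset of $\bar H$. Thus $|W'|^h\le Q^{2^h}2^m$, and
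\[
\log|B|\le\rho+\frac mh+2^{h+1}\log Q+O(\log S)\le\rho+\frac{\eps S}2+O(\log S).
\]
For large $S$ this is the required bound.
\end{proof}

\section{The Block Lemma}

Fix a lattice instance of precision $\kappa$, and a matrix $U$ under which it has at least $2^s$ exposed solutions. We associate a short testimony with $U$, and then bound the probability of each testimony.

\paragraph{A sequence of splits.}
Apply the Split Lemma $\lfloor\eps S\rfloor$ times. Each time, continue with a side that meets the halved threshold. This is possible because $2^{s-\eps S}\ge2^{\eps S}R^d\ge2(4m+3)^dR^d$.

We obtain splits $(\cT_i,j_i,a_i,t_i)$ with sets $B_i$ such that $(2a_i-1)U_{j_i}\in B_i$. The set $B_i$ does not depend on the columns $j_1,\dots,j_i$. Put $\beta_i=\lceil\log|B_i|\rceil$. By part~(i) of the Split Lemma,
\begin{equation}\label{eq:beta}
0\le\beta_i\le(d-1)\kappa+O(\log S)\le S.
\end{equation}

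\paragraph{Where to stop.}
We will use the Rank Lemma only at the last split that we keep, so its $\beta$ should be nearly as large as the average. Let $\bar\beta_v$ be the average of $\beta_1,\dots,\beta_v$, and let $\alpha=\frac\eps2e^{-1/\eps}$. We claim that some integer $v\in[\alpha S,\eps S]$ satisfies
\begin{equation}\label{eq:stop}
\beta_v\ge\bar\beta_v-\eps S.
\end{equation}
Otherwise $\bar\beta_{v-1}-\bar\beta_v=(\bar\beta_v-\beta_v)/(v-1)>\eps S/v$ throughout this range. The averages would then fall by more than $\eps S\ln(\eps/(2\alpha))=S$, contradicting~\eqref{eq:beta}.

Fix such a $v$. Let $\cT'$ be the second side of the $v$'th split. Let $\cT''$ be a side of that split with at least $2^{s-v}$ exposed solutions. The two may coincide. They have the same index set $I'$, which contains none of $j_1,\dots,j_v$.

The Rank Lemma gives a family of grids for the $v$'th split, with $\rho$ independent vectors, where
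\begin{equation}\label{eq:rho}
\rho\ge\beta_v-\eps S\ge\bar\beta_v-2\eps S.
\end{equation}
Let $\mathcal F$ consist of the pairs $(y,\,g(y)-z-b)$, where $(z,b)$ is a contact in one of these grids and $y\in\cT'$ satisfies $y\prec r(z)$. By the definition of a contact, all of these pairs have height less than $\tau$, and those with $y=w(z+b)$ have height $0$. So the submatrix $U_{I'}$ is $\rho$-tight for $\mathcal F$.

\paragraph{Testimonies.}
The \emph{testimony} of $U$ records $v$, the first $v$ splits, the numbers $\beta_1,\dots,\beta_v$, the side $\cT''$, and the grids together with the solutions $r(z)$ for their points $z$. It determines $\mathcal F$ and $\rho$.

The restrictions $\cT_i$ are nested. They are specified by saying, for each index, when it is fixed and to which value. So everything except the grids takes $O(S\log S)$ bits. There are at most $m/k^2$ grids. Each takes $O(kS)$ bits, with a constant independent of $k$. We now choose $k$, in terms of $d$ and $\eps$, so large that the number of testimonies is at most
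\begin{equation}\label{eq:count}
2^{\eps\alpha S^2/(2d)}.
\end{equation}

\paragraph{The probability of a testimony.}
Fix a testimony and put $u=\lceil v/d\rceil$, so that $\alpha S/d\le u\le\eps S\le\kappa$. We reveal $U$ in three stages.

\emph{First, reveal $\lfloor U_{I'}/2^u\rfloor$.} The rounded instance $\cT''$ must have at least $2^{s-v}\ge2^{s-du}$ exposed solutions. This has probability at most $P(s-du,\kappa-u)$.

\emph{Second, reveal the rest of $U_{I'}$.} Each entry is now uniform on an interval of $\ell=2^u$ integers. Write $U_{I'}=U_0+\one\xi$, where $\xi$ is the first row. There are at most $(2\ell)^{(d-1)|I'|}$ possibilities for $U_0$. By the Isolation Lemma, the conditional probability of being $\rho$-tight for $\mathcal F$ is at most $2^{dm}S^{4m}\ell^{-\rho}=2^{-u\rho+O(S\log S)}$.

\emph{Third, reveal the remaining columns, ending with $j_v,j_{v-1},\dots,j_1$ in this order.} When the turn of column $j_i$ comes, $B_i$ is known. It must have size at most $2^{\beta_i}$ and contain $(2a_i-1)U_{j_i}$. This has conditional probability at most $2^{\beta_i-d\kappa}$.

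The second and third stages together have probability at most $2^{-c}$. By~\eqref{eq:rho}, the bound $|v-du|<d$, and~\eqref{eq:beta},
\begin{align*}
c&=u\rho+v(d\kappa-\bar\beta_v)-O(S\log S)\\
&\ge u\bigl(d^2\kappa-(d-1)\bar\beta_v-2\eps S\bigr)-O(S\log S)\\
&\ge u\bigl((2d-1)\kappa-2\eps S\bigr)-O(S\log S).
\end{align*}
Since $u\ge\alpha S/d$, the count~\eqref{eq:count} times the error factor $2^{O(S\log S)}$ is at most $2^{\eps Su}$. We sum over all testimonies, bounding each term by the largest. This gives the Block Lemma for the worst value of $u$. \qed

\section{The Moment Lemma}

This section does not use the parameters of the preceding ones. Let $\delta=1/(2^pn\phi)$. For $0\le i\le d$, call $x\in\cT$ \emph{$i$-robust} in $\cT$ if no earlier $y\in\cT$ satisfies
\[
V^l(x-y)\le\delta\ \text{ for all }l\le i,\qquad V^l(x-y)\le0\ \text{ for all }l>i.
\]
Let $N_i(\cT)$ count these solutions. Then $N_0$ counts Pareto optima. A cube of side $\delta$ contains at most one $d$-robust solution, so $N_d\le(n/\delta+1)^d$. Define
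\[
M_{p,i}=\max_{\cT_1,\dots,\cT_p\subseteq\cS}\Ex\bigl[N_i(\cT_1)N_0(\cT_2)\cdots N_0(\cT_p)\bigr],\qquad M_{0,0}=1.
\]

Let $x$ be $(i-1)$-robust in $\cT_1$. Its \emph{competitors} are the earlier $y\in\cT_1$ that satisfy the displayed inequalities for all $l\ne i$. The set of competitors does not depend on row $i$, and each competitor has $V^i(x-y)>0$.

Choose a minimal $J\subseteq[n]$ such that every competitor with $V^i(x-y)\le\delta$ differs from $x$ somewhere on $J$. Then $x$ is $i$-robust in $\cT_1[J,x^J]$. By minimality, every $j\in J$ satisfies
\begin{equation}\label{eq:pin}
\min\{V^i(x-y):\ y\text{ is a competitor that, within $J$, differs from $x$ only at $j$}\}\in(0,\delta].
\end{equation}
For fixed $x$ and $J$, this minimum is $\pm V^i_j$ plus a quantity that does not involve the entries of row $i$ in $J$. Given all other entries, \eqref{eq:pin} therefore holds for all $j\in J$ with probability at most $(\phi\delta)^{|J|}$.

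Next, $N_0(\cT_l)\le\sum_aN_0(\cT_l[J,a])$. Neither these counts nor robustness in $\cT_1[J,x^J]$ depends on the columns in $J$. Summing over $J$ and over one pattern for each of the $p$ factors gives
\[
M_{p,i-1}\le\sum_J(2^p\phi\delta)^{|J|}M_{p,i}=(1+1/n)^nM_{p,i}.
\]
Using $(1+1/n)^n(1+1/n^2)\le4$ and $2^p\phi\ge1$, we obtain
\[
M_{p,0}\le\bigl((1+1/n)^n(2^pn^2\phi+1)\bigr)^dM_{p-1,0}\le(2^{p+2}n^2\phi)^dM_{p-1,0}.
\]
Induction on $p$ gives the moment bound. The tail bound follows from Markov's inequality with $p=\lfloor(\log\Lambda)/d\rfloor+1$. \qed

\section{The lower bound}\label{sec:lower}

\begin{named}{Lower Bound Lemma}
Let $n=dT$ with $T\ge2$. Let $\cS=\{0,1\}^n$, let the last objective be $\sum_j2^jx^j$, and let all entries of $V$ be uniform on $[-1,1]$. Then
\[
\Pr\bigl[|\PO|\ge2^{n-1}\bigr]\ge2^{-\gamma_dn^2-O_d(n\log n)}.
\]
\end{named}

For fixed $\phi$, the threshold $2^{n-1}$ corresponds to $\log\Lambda=n-O(\log n)$. So the lemma proves the optimality assertion of the Main Theorem.

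\begin{proof}
Put $h=(d-1)T$, $\eta=2^{-T}/(8d)$ and $\sigma_j=\sum_iV^i_j$. Let $\mathcal E$ be the event that
\begin{itemize}\itemsep0pt
\item $|V^i_j|\le1/(2d)$ for all $i<d$ and all $j$;
\item $|\sigma_j|\le\eta/n$ for all $j\le h$;
\item $2^l\eta\bigl(1+\frac{l-1}{2T}\bigr)\le-\sigma_{h+l}\le2^l\eta\bigl(1+\frac l{2T}\bigr)$ for $1\le l\le T$.
\end{itemize}
Given the first condition, the other two confine each $V^d_j$ to a subinterval of $[-1,1]$ of fixed length. Hence
\[
\Pr[\mathcal E]=(2d)^{-(d-1)n}\Bigl(\frac\eta n\Bigr)^h\prod_{l=1}^T\frac{2^l\eta}{4T}=2^{-(d-1/2)T^2-O_d(T\log T)}.
\]
Moreover, conditioned on $\mathcal E$, the entries of the first $d-1$ rows are independent and uniform on an interval of length $1/d$.

On $\mathcal E$ we have $\sum_{j\le h}|\sigma_j|\le\eta$, and $-\sigma_j>\sum_{j'<j}|\sigma_{j'}|$ for every $j>h$. Suppose that $y\prec x$ and $Vy\ge Vx$, so that $\sigma(y-x)\ge0$. At the largest index where they differ, $y$ has a $1$. That index must therefore be at most $h$. It follows that $\sigma(y-x)\le\eta$, and so $V^i(y-x)\in[0,\eta]$ for every $i$.

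If $d=1$, then $h=0$ and no such pair exists. If $d\ge2$, a fixed $x$ is dominated with conditional probability at most $2^h(d\eta)^{d-1}\le1/8$. By Markov's inequality, with conditional probability at least $3/4$, at least half of the solutions are Pareto optimal.
\end{proof}

\paragraph{Zero-preserving perturbations.}
The proof of the Moment Lemma still works if some entries of $V$ are fixed to $0$. A competitor has $V^i(x-y)>0$, so $J$ can be chosen among the random entries of row $i$.

In that model the constant $1/(2d)$ cannot be improved. Divide $n=dT$ variables into $d$ consecutive blocks, let row $i$ be uniform on block $i$ and zero elsewhere, and keep the same last objective. If the event $\mathcal E$ of the case $d=1$ holds in every block, then all $2^n$ solutions are Pareto optimal. This has probability $2^{-n^2/(2d)-O_d(n\log n)}$. Since $1/(2d)<\gamma_d$ for $d\ge2$, fixing coefficients to zero makes the worst-case tail strictly heavier.

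\section{Conclusion}

Two questions remain open. First, for densities that are not unimodal, we obtain $\gamma_d$ only when $\Lambda$ exceeds a power of $\phi$. If uniformity in $\phi$ is required for such densities, our results only place the optimal constant between $1/(2d)$ and $\gamma_d$. These agree for $d=1$, and we expect $\gamma_d$ to be the answer in general.

Second, the exponent is optimal for a bound that holds for every $n$, but the matching instances have $n$ of order $\log\Lambda$. For $d\ge2$ the tail may be thinner when $n$ is much larger than this. It would be interesting to find the exact rate when $\Lambda$ is a fixed power of $n$.

\end{document}
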